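\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\grsp}{\mathscr{M}}
\newcommand{\gh}{\mathcal{GH}}
\newcommand{\qcube}{\mathbf{Q}}
\newcommand{\dimdim}{\mathcal{D}}
\newcommand{\iii}{\mathscr{I}}
\newcommand{\ccc}{\mathscr{CA}}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short construction of branching geodesics]
{A short construction of branching geodesics of the Gromov--Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

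\begin{abstract}
Ishiki showed that two distinct compact metric spaces are joined by a Hilbert cube of Gromov--Hausdorff geodesics which meet exactly at a prescribed closed set of times. The geodesics can be kept inside any class defined by the presence or absence of the doubling property, uniform disconnectedness, and uniform perfectness. The same holds for infinite-dimensional spaces and for Cantor spaces. We give a short elementary proof of these theorems. One product formula defines the geodesics in every case, and the parameter is read off from a quotient of two covering numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\grsp,\gh)$ be the \emph{Gromov--Hausdorff space}, whose points are the non-empty compact metric spaces up to isometry. Put $\nn=\{1,2,\dots\}$, and let $\qcube=[0,1]^{\nn}$ be the \emph{Hilbert cube}. In this paper, we simplify the proof of the main theorem of Ishiki \cite{Ish22} on geodesics in $\grsp$, and of its two companion theorems.

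We begin with the notions in their statements. Write $B(x,r)$ for a closed ball. A metric space $(X,d)$ is called
\begin{itemize}
\item \emph{doubling} if, for some $N\in\nn$, each ball $B(x,r)$ is covered by at most $N$ balls of radius $r/2$;
\item \emph{uniformly disconnected} if, for some $\delta>0$, each finite sequence $z_0,\dots,z_n$ satisfies $\delta\, d(z_0,z_n)\le\max_{1\le i\le n}d(z_{i-1},z_i)$;
\item \emph{uniformly perfect} if, for some $c\in(0,1)$, each $x\in X$ and each $r\in(0,\diam X)$ admit a point $y$ with $cr\le d(x,y)\le r$.
\end{itemize}
A triple $(u,v,w)\in\{0,1,2\}^3$ determines a subset $\mathscr{X}(u,v,w)$ of $\grsp$ as follows. Its entries refer to the three properties in the order above. The value $1$ requires the property, the value $0$ requires its failure, and the value $2$ requires nothing.

That $\grsp$ is a geodesic space is due to Ivanov, Nikolaeva, and Tuzhilin \cite{INT}. Here a \emph{geodesic from $X$ to $Y$} is a map $\gamma\colon[0,1]\to\grsp$ with $\gamma(0)=X$, $\gamma(1)=Y$, and $\gh(\gamma(s),\gamma(t))=|s-t|\,\gh(X,Y)$. Chowdhury and M\'emoli \cite{CM}, and Ivanov, Iliadis, and Tuzhilin \cite{IIT}, obtained geodesics by interpolating the two metrics on an optimal correspondence. M\'emoli and Wan \cite[Theorem 5.13]{MW} found infinitely many geodesics between any two distinct points. Ishiki strengthened this result by means of the following notion.

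\begin{df}[{\cite[Definition 1.1]{Ish22}}]\label{df:bunch}
Let $A\subset[0,1]$ be a closed set containing $0$ and $1$. An \emph{$A$-branching bunch of geodesics from $X$ to $Y$} is a continuous map $F\colon[0,1]\times\qcube\to\grsp$ such that
\begin{enumerate}
\item $F(0,q)=X$ and $F(1,q)=Y$ for all $q$;
\item $F(s,q)$ does not depend on $q$ when $s\in A$;
\item each $F(\cdot,q)$ is a geodesic from $X$ to $Y$;
\item $F$ is injective on $([0,1]\setminus A)\times\qcube$.
\end{enumerate}
\end{df}

Throughout the paper, $A$ is an arbitrary set as in Definition \ref{df:bunch}. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.3]{Ish22}}]\label{thm:main}
For every $(u,v,w)\in\{0,1,2\}^3$, any two distinct points of $\mathscr{X}(u,v,w)$ are joined by an $A$-branching bunch of geodesics with values in $\mathscr{X}(u,v,w)$.
\end{thm}

A map $\dimdim\colon\grsp\to[0,\infty]$ is a \emph{dimensional function} if it does not increase on passing to a closed subspace, and if the set $\iii(\dimdim)=\dimdim^{-1}(\infty)$ contains spaces of arbitrarily small diameter.

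\begin{thm}[{\cite[Theorem 1.4]{Ish22}}]\label{thm:dim}
For every dimensional function $\dimdim$, any two distinct points of $\iii(\dimdim)$ are joined by an $A$-branching bunch of geodesics with values in $\iii(\dimdim)$.
\end{thm}

Let $\ccc\subset\grsp$ consist of the spaces homeomorphic to the Cantor set.

\begin{thm}[{\cite[Theorem 1.5]{Ish22}}]\label{thm:cantor}
Any two distinct points of $\ccc$ are joined by an $A$-branching bunch of geodesics with values in $\ccc$.
\end{thm}

\begin{rmk}
In \cite{Ish22}, the end points are assumed to be distinct in the proof rather than in the statements. Nothing is lost by this assumption. If $X=Y$, then (3) forces $F$ to be constant, and the constant map satisfies (4) exactly when $A=[0,1]$.
\end{rmk}

The only earlier proof of these theorems that we know is the one in \cite{Ish22}. It multiplies a geodesic by an auxiliary space, attaches at one point a telescope space encoding $q$, and then locates the telescope inside the result. This last step requires the totally exotic Cantor spaces of \cite{Ish19}, Cantor spaces of prescribed Assouad dimensions, and four different isometric invariants, chosen according to $(u,v,w)$. Later papers give a direct embedding of $\qcube$ into $\grsp$ \cite[Theorem 4.1]{NYZ}, isometric embeddings into $\grsp$ \cite{Bya,Fuk}, and a homeomorphism of $\grsp$ with $\ell^2$ \cite{IshTop}. These statements do not provide geodesics with given end points inside a given class.

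Our proof never locates the space encoding $q$. We make that space a \emph{factor}, namely a convergent sequence with an ultrametric. Such a factor multiplies covering numbers exactly, so $q$ is recovered by a division, whatever the other factor is. Exotic spaces are then unnecessary, and in Theorem \ref{thm:main} the end point $X$ itself serves as the auxiliary space.

Several ingredients are borrowed. The interpolation of metrics comes from \cite{CM,IIT}. Multiplying a geodesic by a factor whose size is a Lipschitz function vanishing on $A$ comes from \cite[Proposition 5.3]{Ish22}. Cancelling a factor by a multiplicative count goes back to Lov\'asz \cite{Lov}, and covering numbers of ultrametric spaces and products are studied in \cite{DM}. Products with finite equilateral spaces are used to separate maps into $\grsp$ in \cite{IshTop}, and monotone sequences are encoded by ultrametric spaces in \cite{Bya}. Ishiki \cite[Theorem 7.1]{IshCan} has recently proved, by an information-theoretic argument, that every compact factor can be cancelled from a maximum product of compact spaces. Proposition \ref{prop:cancel} is a special case, which we prove directly in a few lines. The only results that we use without proof are textbook facts from \cite{BBI,Kec}.

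The paper is arranged as follows. Section \ref{sec:pre} collects standard facts. Section \ref{sec:const} introduces the factor encoding $q$. Section \ref{sec:geo} defines the geodesics and proves the three theorems. Section \ref{sec:table} lists the symbols.

\section{Preliminaries}\label{sec:pre}

Everything in this section is known. The short proofs are included for completeness.

\subsection{Generalities}
All metric spaces are non-empty. We write $\lor$ and $\land$ for maximum and minimum. For real numbers we have
\begin{equation}\label{eq:max}
|(a\lor b)-(a'\lor b')|\le|a-a'|\lor|b-b'|,
\end{equation}
and the same bound holds for $|(a\land b)-(a'\land b')|$. Unless another metric is specified, subsets carry the restricted metric, and products carry
\[
(d\times_\infty e)((x,y),(x',y'))=d(x,x')\lor e(y,y').
\]
We use this notation for pseudometrics as well. For a pseudometric $D$ on a set $Z$, let $[Z,D]$ be the metric space obtained by identifying points at distance zero.

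\subsection{The three properties}

\begin{lem}\label{lem:basic}
The following hold for compact metric spaces.
\begin{enumerate}
\item The doubling property and uniform disconnectedness pass to subspaces and to finite products.
\item Let $Z$ be uniformly perfect with at least two points. Then $Z$ has no isolated point, and $Z\times K$ is uniformly perfect for every $K$.
\item Bi-Lipschitz homeomorphisms preserve each of the three properties.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N,\delta,c$ denote the constants in the definitions.

(1) A ball of radius $r$ is covered by $N^2$ balls of radius $r/4$. Each of them that meets a given subspace lies in a ball of radius $r/2$ centered in that subspace. Balls in a product are products of balls, so doubling constants multiply. Uniform disconnectedness clearly passes to subspaces. For a product, project the sequence to a factor in which the distance between its end points is attained.

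(2) Letting $r\to0$ in the definition shows that no point is isolated. Put $\theta=\diam Z/\diam(Z\times K)\in(0,1]$. Given $0<r<\diam(Z\times K)$, apply the definition in $Z$ with radius $\theta r$, and keep the second coordinate fixed. This gives the constant $\theta c$.

(3) The properties are unchanged by scaling, so it suffices to pass them from a metric $h$ to a metric $D$ with $\theta h\le D\le h$, where $\theta>0$. The constants $\delta$ and $c$ become $\theta\delta$ and $\theta c$. Choose $m\in\nn$ with $2^{m}\ge2/\theta$. A $D$-ball of radius $r$ lies in an $h$-ball of radius $r/\theta$. Hence it is covered by $N^m$ balls of radius $r/2$ for $h$, and so also for $D$.
\end{proof}

\subsection{The Gromov--Hausdorff distance}
A \emph{correspondence} between compact metric spaces $(X,d)$ and $(Y,e)$ is a set $R\subset X\times Y$ projecting onto both factors. Its \emph{distortion} is
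\[
\dis R=\sup\{\,|d(x,x')-e(y,y')|\mid(x,y),(x',y')\in R\,\}.
\]
We have $2\gh(X,Y)=\inf_R\dis R$ by \cite[Theorem 7.3.25]{BBI}. If $D$ and $D'$ are pseudometrics on one set $Z$ with compact quotients, then pairing the two classes of each point of $Z$ gives
\begin{equation}\label{eq:sup}
2\gh([Z,D],[Z,D'])\le\sup_{Z\times Z}|D-D'|.
\end{equation}

Call a correspondence \emph{optimal} if it is closed and its distortion equals $2\gh(X,Y)$.

\begin{lem}[\cite{CM,IIT}]\label{lem:opt}
Any two compact metric spaces admit an optimal correspondence.
\end{lem}

\begin{proof}
The non-empty closed subsets of $X\times Y$ form a compact space under the Hausdorff distance \cite[Theorem 7.3.8]{BBI}. The closed correspondences form a closed subset of it. On this subset $\dis$ is $4$-Lipschitz, so it attains a minimum. Since taking closures does not change distortion, the minimum is $2\gh(X,Y)$.
\end{proof}

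\section{Construction of metric spaces}\label{sec:const}

Put $\Omega=\nn\cup\{\infty\}$. For $q\in\qcube$, set
\[
a_n(q)=4^{-n}(1+q_n)\quad(n\in\nn),\qquad a_\infty(q)=0.
\]
Then $0<a_{n+1}(q)\le a_n(q)/2$ for all $n\in\nn$. Define an ultrametric $k_q$ on $\Omega$ in the usual way, by
\[
k_q(m,n)=a_m(q)\lor a_n(q)\quad(m\ne n),\qquad k_q(n,n)=0,
\]
and write $\Omega_q=(\Omega,k_q)$. The metric $\rho(p,q)=\sup_n4^{-n}|p_n-q_n|$ induces the topology of $\qcube$. From the definitions and \eqref{eq:max},
\begin{equation}\label{eq:k}
k_q\le1,\qquad |k_p-k_q|\le\rho(p,q).
\end{equation}
For $r>0$, the balls of radius $r$ in $\Omega_q$ are
\begin{equation}\label{eq:balls}
\{\,n\in\Omega\mid a_n(q)\le r\,\}
\quad\text{and the singletons $\{n\}$ with $a_n(q)>r$.}
\end{equation}
They partition $\Omega$, and two points lie in the same part exactly when their distance is at most $r$.

\begin{lem}\label{lem:omega}
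The space $\Omega_q$ is compact, doubling, and uniformly disconnected, and it has an isolated point.
\end{lem}

\begin{proof}
The points $n\in\nn$ are isolated and converge to $\infty$, so $\Omega_q$ is compact. At most one $a_n(q)$ lies in $(r/2,r]$. Thus, by \eqref{eq:balls}, two balls of radius $r/2$ suffice to cover a ball of radius $r$. The ultrametric inequality gives uniform disconnectedness with $\delta=1$.
\end{proof}

\begin{prop}\label{prop:cancel}
Let $(Z,D)$ be a compact metric space, let $\tau>0$, and let $p,q\in\qcube$. If $(Z\times\Omega,D\times_\infty\tau k_p)$ and $(Z\times\Omega,D\times_\infty\tau k_q)$ are isometric, then $p=q$.
\end{prop}

\begin{proof}
After scaling, we may assume $\tau=1$. For a compact metric space $S$ and $r>0$, let $N_r(S)$ be the least number of sets of diameter at most $r$ that cover $S$. This is a positive integer and an isometric invariant.

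A subset of $Z\times\Omega_q$ has diameter at most $r$ exactly when its projection to $Z$ does and it lies in $Z\times B$ for a single part $B$ of \eqref{eq:balls}. So the sets $Z\times B$ must be covered separately, and each needs exactly $N_r(Z)$ sets. Therefore
\[
\frac{N_r(Z\times\Omega_q)}{N_r(Z)}=1+\card\{\,n\in\nn\mid a_n(q)>r\,\}.
\]
Since $a_n(q)$ decreases in $n$, we have $a_n(q)>r$ if and only if this quotient exceeds $n$. By assumption, the quotients for $p$ and $q$ agree for all $r>0$. Hence $a_n(p)=a_n(q)$ for all $n$, and $p=q$.
\end{proof}

\section{Geodesics}\label{sec:geo}

The three theorems will follow from the next proposition by choosing the space $W$.

\begin{prop}\label{prop:bunch}
Let $R$ be an optimal correspondence between distinct points $(X,d)$ and $(Y,e)$ of $\grsp$. Let $C$ be a compact metric space, and let $W$ be a closed subspace of $R\times C$ that projects onto $R$. Then there is an $A$-branching bunch of geodesics $F$ from $X$ to $Y$ such that, for each $s\in(0,1)$ and $q\in\qcube$,
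\begin{enumerate}
\item[(a)] $F(s,q)$ is bi-Lipschitz homeomorphic to $W$ or to $W\times\Omega_q$;
\item[(b)] every subset of $W$ of sufficiently small diameter, depending on $s$, embeds isometrically into $F(s,q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L=\dis R=2\gh(X,Y)>0$, and consider the $L$-Lipschitz functions
\[
\lambda(s)=L\cdot\dist(s,\{0,1\}),\qquad \zeta(s)=L\cdot\dist(s,A).
\]
Let $h$ be the metric of $W\subset X\times Y\times C$. Regard $d$ and $e$ as pseudometrics on $W$ through the projections. Then $d\le h$, $e\le h$, and $|d-e|\le L$. Define a pseudometric $D_s$ on $W$, and the map $F$, by
\begin{align*}
D_s&=\bigl((1-s)d+se\bigr)\lor\bigl(h\land\lambda(s)\bigr),\\
F(s,q)&=\bigl[\,W\times\Omega,\ D_s\times_\infty\zeta(s)k_q\,\bigr].
\end{align*}

\emph{The values of $F$.}
If $s\in A$, then $\zeta(s)=0$, so $F(s,q)=[W,D_s]$. Moreover $D_0=d$, $D_1=e$, and $W$ projects onto $X$ and onto $Y$. This proves (1) and (2) of Definition \ref{df:bunch}. For $s\in(0,1)$ we have
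\[
\frac{\lambda(s)}{\lambda(s)+\diam W}\,h\le h\land\lambda(s)\le D_s\le h.
\]
Thus $D_s$ is a metric, it is bi-Lipschitz equivalent to $h$, and it equals $h$ on every set of $h$-diameter at most $\lambda(s)$. Since $\zeta(s)>0$ for $s\notin A$, both (a) and (b) follow. In particular, every value of $F$ is compact.

\emph{Continuity and geodesics.}
At any fixed pair of points, each of $(1-s)d+se$, $h\land\lambda(s)$, and $\zeta(s)k_q$ is an $L$-Lipschitz function of $s$. Also $\zeta\le L$. Hence \eqref{eq:max}, \eqref{eq:sup}, and \eqref{eq:k} give
\[
\gh(F(s,p),F(t,q))\le\frac L2\bigl(|s-t|+\rho(p,q)\bigr).
\]
So $F$ is continuous. For $s\le t$, the three terms on the right of
\[
\frac L2\le\gh(X,F(s,q))+\gh(F(s,q),F(t,q))+\gh(F(t,q),Y)
\]
are at most $sL/2$, $(t-s)L/2$, and $(1-t)L/2$. These bounds add up to $L/2$, so each is attained. This proves (3).

\emph{Injectivity.}
Suppose that $F(s,p)=F(t,q)$ with $s,t\notin A$. Comparing distances from $X$ gives $s=t$. Proposition \ref{prop:cancel}, applied to $(W,D_s)$ and $\tau=\zeta(s)$, then gives $p=q$. This proves (4).
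\end{proof}

In the three proofs below, $X$ and $Y$ are the given end points, and $R$ is an optimal correspondence between them (Lemma \ref{lem:opt}). Once $W$ is chosen, $F$ denotes the bunch given by Proposition \ref{prop:bunch}. It remains only to check that $F(s,q)$ lies in the required set for $s\in(0,1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
One of the end points has at least two points. Reversing time and reflecting $A$ if necessary, we may assume that $X$ does. If $w\ne0$, take $C=X$ and $W=R\times X$. If $w=0$, add an isolated point to this space: fix $o\in R\times X$, and take $C=X\times\{0,1\}$ and
\[
W=(R\times X\times\{0\})\cup\{(o,1)\}.
\]
By (a) and Lemma \ref{lem:basic}(3), it suffices to show that $Z\in\mathscr{X}(u,v,w)$ for $Z=W$ and for $Z=W\times\Omega_q$. In every case there are isometric embeddings
\[
X\hookrightarrow Z\hookrightarrow X\times Y\times X\times\{0,1\}\times\Omega_q.
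\]
We apply Lemmas \ref{lem:basic}(1) and \ref{lem:omega}. If $u=0$, the first embedding shows that $Z$ is not doubling. If $u=1$, the second shows that $Z$ is doubling. The same argument applies to $v$ and uniform disconnectedness.

For $w$ we apply Lemma \ref{lem:basic}(2). If $w=1$, then $Z$ is the product of $X$ and a compact space, so it is uniformly perfect. If $w=0$, then $W$ and $\Omega_q$ both have an isolated point, and hence so does $Z$. As $Z$ has at least two points, it is not uniformly perfect. Entries equal to $2$ need no verification.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Choose $C_n\in\iii(\dimdim)$ with $\diam C_n\le1/n$. The supremum metric on $C=\prod_{n\in\nn}C_n$ induces the product topology, so $C$ is compact. The space $W=R\times C$ contains an isometric copy of every $C_n$. By (b), the space $F(s,q)$ contains an isometric copy of some $C_n$. This copy is compact, hence closed, and so $\dimdim(F(s,q))=\infty$.
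\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
Take $C=X$ and $W=R\times X$. The spaces $X$, $R\subset X\times Y$, and $\Omega_q$ are compact and totally disconnected, and $X$ has no isolated point. By (a), the compact metric space $F(s,q)$ is therefore totally disconnected and has no isolated point. By Brouwer's theorem \cite[Theorem 7.4]{Kec}, such a space is homeomorphic to the Cantor set.
\end{proof}

\begin{rmk}
Two details of the construction are there to obtain the theorems in their full generality. First, we truncate $h$ instead of scaling it because a dimensional function need not be invariant under scaling.

Second, for $w=0$ a plain product $R\times C$, which is what \cite{Ish22} uses at times in $A\cap(0,1)$, does not always suffice. Let $X$ and $Y$ be the interval $[0,1]$ with an extra point $*$ at constant distance $2$ and $4$, respectively. Neither space is uniformly perfect. The correspondence
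\[
R=(\{*\}\times[0,1])\cup([0,1]\times\{*\})
\]
has distortion $2=\diam Y-\diam X$, so it is optimal. It consists of two segments and is uniformly perfect. By Lemma \ref{lem:basic}(2), so is every $R\times C$. The added isolated point removes this obstacle.
\end{rmk}

\section{Table of symbols}\label{sec:table}

\begin{center}
\begin{tabular}{|l|p{0.68\textwidth}|}
\hline
Symbol & Description\\
\hline\hline
$\grsp$, $\gh$ & The Gromov--Hausdorff space and its metric.\\ \hline
$\qcube$, $\rho$ & The Hilbert cube and its metric from Section \ref{sec:const}.\\ \hline
$\mathscr{X}(u,v,w)$ & The class in Theorem \ref{thm:main}.\\ \hline
$\iii(\dimdim)$, $\ccc$ & The classes in Theorems \ref{thm:dim} and \ref{thm:cantor}.\\ \hline
$d\times_\infty e$ & The maximum product of two pseudometrics.\\ \hline
$[Z,D]$ & The metric quotient of a pseudometric space.\\ \hline
$\Omega_q=(\Omega,k_q)$ & The ultrametric convergent sequence encoding $q$.\\ \hline
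$N_r(S)$ & The least size of a cover of $S$ by sets of diameter at most $r$.\\ \hline
\end{tabular}
\end{center}

\end{document}
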